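\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\mathbf A}
\newcommand{\D}{\mathbf D}

\title{Extremal independence by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_1,\ldots,A_d$ be arbitrary events. Isaev, Rodionov, Zhang and Zhukovskii estimated how far the probability that none of them occurs can be from its value for independent events, in terms of one mixing coefficient and two declustering coefficients. We give a short proof of their inequality, with the same constants and in the same generality. Computing a single probability in two ways gives an exact formula for the error, and both sides of the inequality then follow from the union bound for two events.
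\end{abstract}

\maketitle

\section{Introduction}

The possible limit laws for the maximum of independent identically distributed random variables were classified by Fisher and Tippett \cite{FT} and Gnedenko \cite{Gnedenko}. A common way to treat dependent variables, as in Leadbetter's work on stationary sequences \cite{Leadbetter}, is to show that the dependence has no effect on the limit. Following Isaev, Rodionov, Zhang and Zhukovskii \cite{IRZZ}, we say that random vectors $(X_1(n),\ldots,X_d(n))$, where $d=d(n)$, have the \emph{extremal independence property} if, as $n\to\infty$,
\begin{equation}\label{eq:indep}
\Pr\Big(\max_{i\in[d]}X_i\le x\Big)-\prod_{i\in[d]}\Pr(X_i\le x)\to0
\qquad\text{for every }x\in\mathbb R.
\end{equation}
Here $[d]=\{1,\ldots,d\}$. In terms of the exceedances $A_i=\{X_i>x\}$, the quantity to be estimated is
\begin{equation}\label{eq:R}
R:=\Pr\Big(\bigcap_{i\in[d]}\overline{A_i}\Big)-\prod_{i\in[d]}\Pr(\overline{A_i}).
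\end{equation}

The main theorem of \cite{IRZZ} is a bound on $|R|$ that is valid for every finite system of events. Its authors applied it to Gaussian vectors and to extremal statistics of binomial random graphs and hypergraphs. It was later used for random regular graphs \cite{IZ}. The original proof consists of two inductions, one for each sign of $R$.

In this note we replace both inductions by one double count. We compare the \emph{first} event that occurs in the given system with the \emph{last} event that occurs in an independent system having the same marginals. This expresses $R$ as a weighted sum, and each term of the bound turns out to be a sum with the same weights.

Section~\ref{S:statement} contains the statement of the theorem, and Section~\ref{S:related} compares our argument with earlier ones. The proof occupies Section~\ref{S:proof} and relies on no cited result.

\section{A sufficient condition for extremal independence}\label{S:statement}

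Let $\A=(A_i)_{i\in[d]}$ be a system of events. As in \cite{IRZZ}, we take all $\Pr(A_i)$ to be positive, since deleting a null event does not change $R$. Let $\D$ be any graph on $[d]$, directed or not, and let $D_i$ be the neighbourhood of $i$. The neighbours of $i$ index the events that are allowed to depend strongly on $A_i$. Accordingly, we divide the events preceding $A_i$ into two groups and put
\[
B_i:=\bigcup_{j\in[i-1]\setminus D_i}A_j,\qquad
C_i:=\bigcup_{j\in[i-1]\cap D_i}A_j,\qquad
U_i:=B_i\cup C_i=\bigcup_{j<i}A_j.
\]
For $0\le i\le d$, write
\[
w_i:=\prod_{k=i+1}^{d}\Pr(\overline{A_k}),
\]
so that $w_d=1$ and $w_0$ is the product in \eqref{eq:R}. The mixing coefficient and the declustering coefficients of \cite{IRZZ} are
\begin{gather*}
\varphi:=\max_{i\in[d]}\big|\Pr(B_i\mid A_i)-\Pr(B_i)\big|,\\
\Delta_1:=\sum_{i\in[d]}\Pr(A_i\cap C_i)\,w_i,\qquad
\Delta_2:=\sum_{i\in[d]}\Pr(A_i)\Pr(C_i)\,w_i.
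\end{gather*}

\begin{theorem}[{\cite[Theorem 2.1]{IRZZ}}]\label{T:main}
Every system $\A$ and every graph $\D$ on $[d]$ satisfy
\[
\bigg|\Pr\Big(\bigcap_{i\in[d]}\overline{A_i}\Big)-\prod_{i\in[d]}\Pr(\overline{A_i})\bigg|
\le\bigg(1-\prod_{i\in[d]}\Pr(\overline{A_i})\bigg)\varphi+\max\{\Delta_1,\Delta_2\}.
\]
\end{theorem}

Applied to exceedances, this gives the following criterion at once.

\begin{corollary}[{\cite[Corollary 2.2]{IRZZ}}]
Suppose that, for each $x\in\mathbb R$, one can choose graphs $\D(n,x)$ so that the coefficients $\varphi,\Delta_1,\Delta_2$ of the events $A_i=\{X_i>x\}$ tend to zero. Then \eqref{eq:indep} holds.
\end{corollary}

\subsection{Related results}\label{S:related}

The use of a graph to separate strong dependence from weak dependence goes back to Galambos \cite{Galambos} and to Arratia, Goldstein and Gordon \cite{AGG}. When $\varphi=0$, the lower bound $R\ge-\Delta_2$ was obtained under an additional assumption by Dubickas \cite{Dubickas}. We refer to \cite[Section 2.1]{IRZZ} for a comparison of these results with Theorem~\ref{T:main}.

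The only earlier proof of Theorem~\ref{T:main} that we know is the one in \cite[Lemmas 3.1 and 3.2]{IRZZ}. It is modelled on the proof of the Lov\'asz Local Lemma. Each induction step estimates $\Pr(A_i\mid\overline{U_i})$ by ratios of probabilities, with different chains of inequalities for the upper and the lower bound. The denominators are then cleared and the result is combined with an induction hypothesis that carries all the accumulated errors. We take the splitting $U_i=B_i\cup C_i$ from that proof. We need no induction and no estimates of ratios, and we never condition on the non-occurrence of events. The two bounds come from the same formula and the same elementary inequality.

Our formula for $R$, Lemma~\ref{L:exact}, is a probabilistic form of summation by parts; see Remark~\ref{R:telescope}. It is therefore related to the classical device of making variables independent one at a time and paying a covariance at each step. That device underlies Newman's inequality for associated variables \cite{Newman}. Boutsikas and Koutras \cite{BK} proved a bound of the same kind for $R$, namely that $R$ is at most the sum of the pairwise covariances when the indicators of the events are associated. We claim no novelty for this device. The contribution of this note is the double count and the observation that its exact weights give Theorem~\ref{T:main} without any loss.

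\section{Probability that no event occurs}\label{S:proof}

\subsection{Exact formula}

For $i\in[d]$, let $\pi_i:=\Pr(A_i)\,w_i$.

\begin{lemma}\label{L:exact}
The weights $\pi_i$ add up to $1-w_0$, and
\begin{equation}\label{eq:exact}
R=\sum_{i\in[d]}\pi_i\big(\Pr(U_i\mid A_i)-\Pr(U_i)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be the first index $i$ for which $A_i$ occurs, with $\sigma=d+1$ if there is none. Independently of $\A$, toss $d$ independent coins, of which the $i$-th shows heads with probability $\Pr(A_i)$. Let $\tau$ be the index of the last head, with $\tau=0$ if there is none. For $i\in[d]$, we have
\[
\{\sigma\ge i\}=\overline{U_i},\qquad
\{\sigma=i\}=A_i\cap\overline{U_i},\qquad
\Pr(\tau\le i)=w_i,\qquad
\Pr(\tau=i)=\pi_i.
\]
Also $\Pr(\tau=0)=w_0$, which proves the first claim. Now compute $\Pr(\tau\le\sigma)$, first by summing over the values of $\sigma$ and then by summing over the values of $\tau$:
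\begin{align*}
\Pr(\tau\le\sigma)&=\Pr\Big(\bigcap_{i\in[d]}\overline{A_i}\Big)+\sum_{i\in[d]}\Pr(A_i\cap\overline{U_i})\,w_i,\\
\Pr(\tau\le\sigma)&=w_0+\sum_{i\in[d]}\pi_i\Pr(\overline{U_i}).
\end{align*}
Since $\Pr(A_i\cap\overline{U_i})\,w_i=\pi_i\Pr(\overline{U_i}\mid A_i)$, equating the two lines gives \eqref{eq:exact}.
\end{proof}

\subsection{Upper and lower bounds}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $\delta_i:=\Pr(B_i\mid A_i)-\Pr(B_i)$. Under any probability measure, the probability of $U_i=B_i\cup C_i$ exceeds that of $B_i$ by an amount between $0$ and the probability of $C_i$. Applying this to $\Pr(\,\cdot\mid A_i)$ and to $\Pr$, and subtracting, we get
\[
-\Pr(C_i)\le\Pr(U_i\mid A_i)-\Pr(U_i)-\delta_i\le\Pr(C_i\mid A_i).
\]
Multiply by $\pi_i$ and sum over $i$. By \eqref{eq:exact} and the definitions of $\Delta_1$ and $\Delta_2$, the result is
\begin{equation}\label{eq:two-sided}
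-\Delta_2\le R-\sum_{i\in[d]}\pi_i\delta_i\le\Delta_1.
\end{equation}
Finally, $\big|\sum_i\pi_i\delta_i\big|\le\varphi\sum_i\pi_i=(1-w_0)\varphi$, so $|R|\le(1-w_0)\varphi+\max\{\Delta_1,\Delta_2\}$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:two-sided} also contains the one-sided statements \cite[Lemmas 3.1 and 3.2]{IRZZ}. If $\delta_i\le t$ for all $i$, then $R\le(1-w_0)t+\Delta_1$. If $\delta_i\ge-t$ for all $i$, then $R\ge-(1-w_0)t-\Delta_2$. The second statement with $t=0$ gives Dubickas' bound. More generally, \eqref{eq:two-sided} shows that only the signed weighted sum of the $\delta_i$ needs to be small, rather than their largest absolute value.
\end{remark}

\begin{remark}\label{R:telescope}
Formula \eqref{eq:exact} can also be checked without the coins. With $U_{d+1}:=\bigcup_{j\in[d]}A_j$, its $i$-th term equals
\[
w_i\Pr(\overline{U_{i+1}})-w_{i-1}\Pr(\overline{U_i}),
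\]
and these differences add up to $R$. This is the link with the original proof: each induction step in \cite{IRZZ} amounts to a one-sided estimate of one such difference.
\end{remark}

\end{document}
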